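\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Quasiconformal maps with Laplacian in $L^p$]{Quasiconformal maps with Laplacian in $L^p$: a short proof of the Lipschitz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Kalaj and Saksman: a quasiconformal map of the unit disc onto a $C^2$-Jordan domain is Lipschitz as soon as its Laplacian lies in $L^p$ for some $p>2$. The proof applies the maximum principle and the mean value property to a single differential inequality. It needs no higher integrability, no distortion theorem and no iteration.
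\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $\D$ be the unit disc and $\T$ its boundary. A sense-preserving homeomorphism $w\in W^{1,2}_{\rm loc}(\D)$ onto a plane domain is called $K$-quasiconformal if $|w_z|+|w_{\bar z}|\le K(|w_z|-|w_{\bar z}|)$ almost everywhere. The numbers $|w_z|\pm|w_{\bar z}|$ are the singular values of the Jacobian matrix $Dw$, and also of its transpose. Hence, with $|Dw|$ denoting the operator norm, at almost every point we have
\begin{equation}\label{eq:qc}
|Dw|\,|\xi|\le K\,|(Dw)^{T}\xi|\qquad\text{for all }\xi\in\R^2 .
\end{equation}

Pavlovi\'c \cite{P} showed that harmonic quasiconformal maps of $\D$ onto itself are bi-Lipschitz. Self-maps with $\Delta w\in C(\overline\D)$ were then studied by Kalaj and Pavlovi\'c \cite{KP}. The sharp $L^p$-condition on the distributional Laplacian that ensures the Lipschitz bound was found by Kalaj and Saksman \cite[Theorem 1]{KS}, and our aim is to give a simpler proof of their result:

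\begin{theorem}[Kalaj--Saksman]\label{th:main}
Let $w$ be a $K$-quasiconformal map of $\D$ onto a bounded Jordan domain $\Omega\subset\C$ with $C^2$-boundary. If $\Delta w=g\in L^p(\D)$ for some $p>2$, then $w$ is Lipschitz continuous. For $p=2$ the conclusion may fail.
\end{theorem}

\noindent Section \ref{se:proof} contains the complete proof. The other two theorems in the introduction of \cite{KS}, on Lipschitz constants close to $1$ and on absolute continuity on $\T$, are not treated here.

The proof in \cite{KS} starts from the higher integrability of $Dw$ up to the boundary. It then raises the exponent step by step, using the mapping properties of the Riesz potential. Astala and Manojlovi\'c \cite{AM} independently found this argument for harmonic maps, and extensions of the theorem appear in \cite{KZl,K3}. Two other methods are available under stronger assumptions on $\Delta w$. Kalaj \cite{K2} relies on a gradient estimate of Bernstein--Heinz type for the inequality $|\Delta h|\le a|\nabla h|^2+b$. Gjokaj and Kalaj \cite{GK1,GK2}, who treat harmonic maps onto $C^{1,\alpha}$-domains, start from the global H\"older continuity of quasiconformal maps and iterate on the H\"older exponent.

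None of these tools is needed below, and quasiconformality enters only through \eqref{eq:qc}. We replace $w$ by its harmonic part $u$ and put $h=H\circ u$, where $H$ is a defining function of $\Omega$. The point is to look at the \emph{square} of $h$, which satisfies
\[
|Du|^2\le 2\Delta(h^2)+\text{const}.
\]
This inequality is used twice. With the maximum principle it gives $h(z)=O(1-|z|)$. Averaged over a disc of radius $1-|z|$, it then bounds $Du(z)$, since the quadratic decay of $h^2$ exactly pays for the two derivatives.

Several ingredients come from earlier work. Composing the map with a distance function or a defining function is Kalaj's idea \cite{K1,K2}, and it also underlies \cite{KS,AM}. In \cite{K1} an exponential of this composition is shown to be subharmonic, in order to bound the derivative from \emph{below}. Our use of the maximum principle is a variant of that device and of the classical barrier arguments in \cite[Chapter 14]{GT}. For recent boundary estimates and barriers in the case of harmonic maps onto Dini-smooth domains, see \cite[Appendix C]{KZh} and \cite[Section 7]{ZW}. Splitting off the Green potential is standard, and it is used in \cite[Sections 3 and 4]{KS}. The harmonic part obeys a distortion inequality with an additive constant, of the kind studied in \cite{KM,CLSW}. Finally, the averaging step is a form of Caccioppoli's inequality. Our contribution is the way these are combined, which makes the regularity theory of quasiconformal maps unnecessary.

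\section{Proof of Theorem \ref{th:main}: one inequality used twice}\label{se:proof}

The smoothness of $\partial\Omega$ is used only to obtain a real-valued function $H\in C^2(\C)$ such that
\begin{equation}\label{eq:H}
H=0\quad\text{and}\quad|\nabla H|>K\qquad\text{on }\partial\Omega .
\end{equation}
A large multiple of any $C^2$ defining function will do. For instance, if $\Omega=\Psi(\D)$ for a $C^2$-diffeomorphism $\Psi$ of the plane, which is the definition adopted in \cite{KS}, take a large multiple of $1-|\Psi^{-1}|^2$.

We also need a classical property of the Green potential (compare \cite[Lemma 1]{KS}), and we include its proof.

\begin{lemma}\label{le:green}
If $g\in L^p(\D)$ and $p>2$, then there is a Lipschitz function $v$ on $\overline\D$ with $\Delta v=g$ in $\D$ and $v=0$ on $\T$.
\end{lemma}

\begin{proof}
Put
\[
v(z)=\int_\D G(z,\zeta)g(\zeta)\,dm(\zeta),\qquad
G(z,\zeta)=\frac1{2\pi}\log\Big|\frac{z-\zeta}{1-z\bar\zeta}\Big|,
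\]
where $m$ is the area measure. Then $\Delta v=g$ in the sense of distributions, and $v=0$ on $\T$. Since $|1-z\bar\zeta|\ge|z-\zeta|$, we have $|\nabla_zG|\le1/(\pi|z-\zeta|)$. The exponent dual to $p$ is less than $2$, so H\"older's inequality gives
\[
\int_\D|\nabla_zG(z,\zeta)|\,|g(\zeta)|\,dm(\zeta)\le C_p\|g\|_{p}\qquad\text{for all }z\in\overline\D .
\]
Integrating along a segment, we get $|v(z_1)-v(z_2)|\le C_p\|g\|_p|z_1-z_2|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $v$ from Lemma \ref{le:green} and let $L$ be its Lipschitz constant. The map $u:=w-v$ is bounded, and it is harmonic by Weyl's lemma. It suffices to show that $Du$ is bounded in $\D$.

Since $|Du-Dw|\le L$ almost everywhere, \eqref{eq:qc} yields
\begin{equation}\label{eq:qcu}
|Du|\,|\xi|\le K\,|(Du)^T\xi|+b\,|\xi|\qquad\text{for all }\xi\in\R^2,
\end{equation}
where $b=(K+1)L$. By continuity this holds at every point of $\D$. Moreover, $\dist(u(z),\partial\Omega)\to0$ as $|z|\to1$, because $w:\D\to\Omega$ is a homeomorphism and $v$ vanishes on $\T$. Thus the function
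\[
h:=H\circ u\in C^2(\D)
\]
tends to $0$ as $|z|\to1$. As $u$ is harmonic, the chain rule gives $\nabla h=(Du)^T\nabla H(u)$ and $\Delta h=\tr\big((Du)^TD^2H(u)\,Du\big)$. As $u$ is bounded, there is therefore a constant $M>0$ such that
\begin{equation}\label{eq:lap}
|\Delta h|\le M|Du|^2\qquad\text{in }\D.
\end{equation}

\smallskip
\noindent\emph{Step 1: the inequality.}
In some annulus $r_0<|z|<1$ we have $4M|h|\le1$ and, by \eqref{eq:H}, $|\nabla H(u)|\ge K$. There \eqref{eq:qcu} with $\xi=\nabla H(u)$ gives $|Du|\le|\nabla h|+b$. Together with \eqref{eq:lap} this shows that
\[
\Delta(h^2)=2|\nabla h|^2+2h\Delta h\ge\big(|Du|^2-2b^2\big)-\tfrac12|Du|^2=\tfrac12|Du|^2-2b^2 .
\]
So the continuous function $|Du|^2-2\Delta(h^2)$ is bounded above in the annulus. It is also bounded on the compact disc $|z|\le r_0$. Hence there is a constant $A>0$ such that
\begin{equation}\label{eq:key}
|Du|^2\le2\Delta(h^2)+4A\qquad\text{in }\D .
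\end{equation}

\smallskip
\noindent\emph{Step 2: the maximum principle.}
The right-hand side of \eqref{eq:key} is the Laplacian of $\varphi:=2h^2-A(1-|z|^2)$. By \eqref{eq:lap}, the two functions $M\varphi\pm h$ are subharmonic. They tend to $0$ at $\T$, so they are nonpositive in $\D$. Thus
\begin{equation}\label{eq:decay}
|h(z)|\le-M\varphi(z)\le2MA\,(1-|z|)\qquad\text{for }z\in\D .
\end{equation}

\smallskip
\noindent\emph{Step 3: the mean value property.}
Fix a radial function $\eta\in C_c^\infty(\D)$ with $\eta\ge0$ and $\int\eta\,dm=1$. Given $z_0\in\D$, put $r=1-|z_0|$ and $\eta_0(z)=r^{-2}\eta((z-z_0)/r)$. The support of $\eta_0$ is a compact subset of $\D$, on which $|h|\le4MAr$ by \eqref{eq:decay}. Also $\|\Delta\eta_0\|_1=r^{-2}\|\Delta\eta\|_1$. The entries of $Du$ are harmonic, so $Du(z_0)=\int Du\,\eta_0\,dm$. Now Jensen's inequality, \eqref{eq:key} and integration by parts give
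\[
\begin{split}
|Du(z_0)|^2\le\int|Du|^2\eta_0\,dm
&\le4A+2\int h^2\,\Delta\eta_0\,dm\\
&\le4A+32M^2A^2\|\Delta\eta\|_1 .
\end{split}
\]
The bound does not depend on $z_0$. Hence $u$ is Lipschitz, and so is $w=u+v$.

\smallskip
\noindent\emph{Sharpness.}
For $p=2$ we check the example given in \cite{KS}. Write $\ell=\log(e/|z|^2)\ge1$ and let $w_0(z)=z\,\ell^{1/4}$, with $w_0(0)=0$. The modulus $|z|\,\ell^{1/4}$ increases strictly from $0$ to $1$ with $|z|$, so $w_0$ is a sense-preserving homeomorphism of $\D$ onto itself. It is not Lipschitz, since $|w_0(z)/z|\to\infty$ as $z\to0$. For $z\ne0$ we have
\begin{gather*}
(w_0)_z=\ell^{1/4}-\tfrac14\ell^{-3/4},\qquad
(w_0)_{\bar z}=-\frac{z}{4\bar z}\,\ell^{-3/4},\\
\Delta w_0=-\frac1{\bar z}\Big(\ell^{-3/4}+\tfrac34\ell^{-7/4}\Big).
\end{gather*}
These formulas also hold in the sense of distributions in $\D$. Indeed, $|w_0|+|Dw_0|=o(1/|z|)$ at the origin, so the boundary terms on the circle $|z|=\varepsilon$ vanish as $\varepsilon\to0$. We see that $w_0\in W^{1,2}(\D)$ and $|(w_0)_{\bar z}/(w_0)_z|=1/(4\ell-1)\le1/3$, so $w_0$ is $2$-quasiconformal. Finally,
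\[
\int_\D|\Delta w_0|^2\,dm\le4\int_\D\frac{dm}{|z|^2\ell^{3/2}}=4\pi\int_1^\infty t^{-3/2}\,dt<\infty .\qedhere
\]
\end{proof}

\begin{remark}
The map $u$ need not be injective or take its values in $\Omega$, and $h$ may change sign. This is why $H$ is defined on the whole plane, and why both signs appear in Step 2. That $w$ is a homeomorphism was used only to know that $\dist(w(z),\partial\Omega)\to0$ as $|z|\to1$. So the proof applies equally to proper quasiregular maps $w:\D\to\Omega$. One may also add a term $K'|\xi|$ to the right-hand side of \eqref{eq:qc}, which merely replaces $b$ by $b+K'$.
\end{remark}

\begin{remark}
The argument works for quasiconformal maps of the unit ball of $\R^n$ onto a bounded $C^2$-domain, provided that $p>n$. In Lemma \ref{le:green} one uses the bound $|\nabla_xG(x,y)|\le C_n|x-y|^{1-n}$ for the Green function of the ball. After that, $4A$ becomes $2nA$ in \eqref{eq:key}, and $\eta_0$ is normalised by $r^{-n}$. This version of the theorem was outlined in \cite{KS} and proved in \cite{KZl}.
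\end{remark}

\end{document}
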